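\documentclass[10pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\del{\partial}\def\eps{\varepsilon}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\bff{\mathbf{f}}\def\rr{\mathsf{r}}

\title{An exponential area law for optimal acoustic absorption by a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how much sound a wall of a given material can absorb when its shape is free. The model is the Helmholtz equation with a dissipative Robin condition, in any dimension. The objective is the reflected fraction of a diffuse field, averaged over an octave. For a constant impedance with resistive and reactive parts, we prove that at high frequency the infimum of this fraction over Lipschitz walls of area at most $A$ lies between $e^{-CA}$ and $Ce^{-cA}$. The lower bound is not asymptotic and its constant does not depend on the geometry. It also holds for fractal walls, with the area replaced by the Minkowski content at the scale of the wavelength. For a larger class of materials, including porous ones, we show that a wall whose reflection vanishes at high frequency must have infinite upper Minkowski content. Such walls exist: one comb of arbitrarily small depth works for all these materials, and its content can diverge as slowly as we wish.
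\end{abstract}

\section{Introduction}

Anechoic chambers have been lined with wedges since the 1940s~\cite{BS}, and computations show that irregular interfaces absorb better than flat ones~\cite{FSFA}. This raises three questions. Which geometric quantity governs the gain? How large can the gain be for a fixed material? Must a wall that works at all high frequencies be fractal?

Magoul\`es, Nguyen, Omnes and Rozanova-Pierrat~\cite{MNOR} formulated the design of the wall as a shape optimization problem for the Helmholtz equation with a complex Robin condition. They obtained a relaxed optimum at a fixed frequency among uniformly Lipschitz walls of bounded length. Hinz, Rozanova-Pierrat and Teplyaev~\cite{HRT} proved existence in classes of uniform domains with possibly fractal boundaries, and~\cite{MMR} optimizes the placement of the material over a range of frequencies. These theorems use compactness and do not estimate the optimal value. Multiscale shapes appear in the computations of~\cite{MNOR2}, and the early version~\cite{MNOR0} of~\cite{MNOR} proposes fractals for an unbounded range of frequencies.

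The classical limits on broadband absorption come from causality. They go back to Fano~\cite{Fano}, and include Rozanov's bound in terms of the thickness~\cite{Roz} and a recent version for the determinant of a scattering matrix~\cite{Han}. A bound on the attenuation in terms of the thickness grows with the frequency and does not distinguish between shapes of equal depth. For volume absorbers, exponential bounds have been derived from ray optics and coupled-mode theory, see~\cite{CG}. For impedance boundaries, Cruz and Lakshtanov~\cite{CL} bound the absorbed power by a multiple of the area. That estimate does not prevent a wall of large area from absorbing everything. For billiards, the mean number of reflections equals the area per unit opening, so Jensen's inequality suggests that the reflected fraction is at least exponentially small in the area. We refer to~\cite{Pla} for billiard scattering by rough walls and to~\cite{Gal} for rigorous laws of Sabine type in a fixed smooth domain. An optimized wall, however, may have structure at or below the wavelength, where rays give no information.

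In this article we answer the three questions. In place of the energy of~\cite{MNOR}, which depends on the room and the sources, we minimize the fraction $\bar\rho(\omega)$ of diffuse sound that the wall reflects in the octave $[\omega,2\omega]$. We introduce an \emph{active area} $\cA(r)$, defined by a real Robin problem at scale $r$. It is at most the area, and at most a multiple of the Minkowski content at scale $r$. For a constant impedance $\alpha=k\zeta$ with $\Re\zeta>0$ and $\Im\zeta<0$, Theorem~\ref{ThLimit} gives
$$\log\frac1{\bar\rho(\omega)}\le C\bigl(1+\cA(1/\omega)\bigr)$$
for every wall and every $\omega\ge2$, with $C$ depending only on $\zeta$ and the dimension. Theorem~\ref{ThLaw} shows that wedges topped by thin fins reach this order. Thus the best attenuation in decibels is comparable to the area. Theorem~\ref{ThBlack} shows that walls with vanishing high-frequency reflection exist, and determines how irregular they must be in the sense of Minkowski content. To our knowledge, these results are new already for Lipschitz curves in the plane.

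The proof of the lower bound reverses time. A good absorber then becomes an amplifier close to its lasing threshold, as in~\cite{CGCS}. The main step is a multiplier estimate showing that, whatever the geometry, the amplifier is passive up to a finite rank operator whose trace is controlled by the active area. We then apply subharmonicity to a determinant, as is done in resonance counting~\cite{SZ}. The treatment of arbitrary boundaries borrows from Maz'ya's inequality~\cite{Maz,Dan} and Moser's estimate for supersolutions~\cite{Mos}. The active area is a version of Sapoval's Laplacian transfer across an irregular interface~\cite{Sap}.

Section~\ref{SecModel} presents the model. Section~\ref{SecLimit} proves the bound valid for all shapes, and Section~\ref{SecDesign} constructs the walls. Appendix~\ref{AppA} contains two inequalities on cubes, and Appendix~\ref{AppB} justifies geometric optics for the walls we construct.

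\section{The model: walls, materials and reflection}\label{SecModel}

Let $n=N-1\ge1$ and $\T=(\R/\Z)^n$. Points of $\T\times\R$ are written $X=(x,z)$. The wall is thus periodic, and areas are measured per unit area of the opening.

\begin{definition}
A \emph{wall} of depth at most $H$ is the boundary $\Gamma$ of a connected open set $\Omega$ with $\{z>0\}\subset\Omega\subset\{z>-H\}$. A point of $\Gamma$ is \emph{regular} if near it $\Gamma$ is a Lipschitz graph in some orthonormal coordinates. We denote by $E$ the closed set of the other points and assume $E\ne\Gamma$. We denote by $\sigma$ the surface measure on $\Gamma\setminus E$, where the two sides are counted separately if $\Omega$ occupies both. The wall is \emph{Lipschitz} if $E=\emptyset$, and its area is then $\sigma(\Gamma)$.
\end{definition}

For $k>0$, $\Re\alpha\ge0$ and $\Im\alpha<0$ we consider
\begin{equation}\label{Helm}
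\Delta u+k^2u=0\ \hbox{ in }\Omega,\qquad \del_\nu u+\alpha u=0\ \hbox{ on }\Gamma\setminus E,\qquad u=0\ \hbox{ on }E,
\end{equation}
where $\nu$ is the outward normal. The last condition has no effect on sets of zero capacity, such as the edge of a plate.

Put $\Omega'=\Omega\cap\{z<3\}$. Let $V_0$ consist of the bounded functions in $H^1(\Omega')$ that vanish near $E$. Let $V\subset H^1(\Omega')$ be its completion for the norm $\|u\|_V^2=\|u\|_{H^1}^2+\int|u|^2d\sigma$. We write $(\cdot,\cdot)$ for the product in $L_2(\Omega')$, and extend functions by zero outside $\Omega$.

For $j\in\Z^n$ let $\xi_j=2\pi j$, and let $u_j$ be the Fourier coefficient of $u$ on $\{z=3\}$. For $k$ in the closed first quadrant, let $k_j=(k^2-|\xi_j|^2)^{1/2}$ be the root in that quadrant. For $\gamma\in\C$ we set
\begin{gather*}
\cB_{k,\gamma}(u,v)=\int_{\Omega'}(\nabla u\cdot\nabla\bar v-k^2u\bar v)+\gamma\int u\bar v\,d\sigma-i\sum_jk_ju_j\overline{v_j},\\
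F_k(u)=\sum_j\Re k_j\,|u_j|^2 .
\end{gather*}
For real $k$ there are $M(k)$ propagating modes $|\xi_j|<k$, and $M(k)\asymp k^n$ for $k\ge1$. Above the wall these modes of $u$ have the form
$$k_j^{-1/2}\bigl(a_je^{-ik_j(z-3)}+b_je^{ik_j(z-3)}\bigr)e^{i\xi_j\cdot x},$$
and the other modes are bounded. Given $a\in\C^{M(k)}$, the weak form of~\eqref{Helm} is
\begin{equation}\label{Weak}
\cB_{k,\alpha}(u,v)=-2i\sum_{|\xi_j|<k}k_j^{1/2}a_j\overline{v_j}\qquad\hbox{for all }v\in V.
\end{equation}

This problem is well posed, for any right-hand side in the antidual $V^*$, by the argument of~\cite{MNOR}. Indeed, $V$ is compactly embedded in $L_2$ by~\eqref{Poinc}, and $\Re\cB_{k,\alpha}-\Im\cB_{k,\alpha}$ is coercive modulo $L_2$. So the Fredholm alternative applies. Taking the imaginary part shows that a solution of the homogeneous problem has zero trace on $\Gamma\setminus E$. Near a regular point, its zero extension from one side then solves the Helmholtz equation. It is analytic, hence zero, and $u=0$ by connectedness.

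We define the reflection matrix by $b=R(k)a$. It is a contraction, since $\|a\|^2-\|b\|^2=|\Im\alpha|\int|u|^2d\sigma$. In a diffuse field all propagating modes are uncorrelated and carry equal power. The reflected fraction and its mean over an octave are therefore
$$\rho(k)=\frac{\operatorname{tr}R(k)^*R(k)}{M(k)},\qquad \bar\rho(\omega)=\frac1\omega\int_\omega^{2\omega}\rho(k)\,dk .$$
A flat wall reflects a plane wave whose angle of incidence has cosine $c$ with the factor
\begin{equation}\label{Flat}
\rr(c)=\frac{ikc+\alpha}{ikc-\alpha},\qquad 1-|\rr(c)|^2=\frac{4kc\,|\Im\alpha|}{|ikc-\alpha|^2}.
\end{equation}

\begin{definition}\label{DefMat}
A \emph{material} is a function $\alpha(k)$, $k\ge1$, for which there are $c_0>0$, $\theta\in(0,\pi/2)$ and $\psi\in(0,\pi)$ with the following properties. First, $\Re\alpha(k)\ge0$ and $\Im\alpha(k)\le-c_0k$. Second, $\gamma(k)=\overline{\alpha(k)}$ extends continuously to $\{|k|\ge1,\ 0\le\arg k\le\theta\}$, holomorphically in the interior, with
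$$c_0|k|\le|\gamma(k)|\le|k|/c_0,\qquad 0\le\arg\gamma(k)\le\psi .$$
The material is \emph{reactive} if we can take $\psi<2\theta$.
\end{definition}

The law $\alpha=\alpha_0+k\zeta$, with $\alpha_0\ge0$, $\Re\zeta\ge0$ and $\Im\zeta<0$, is a material with $\psi=\theta+\arg\bar\zeta$. If $\Re\zeta>0$ it is reactive: take $\theta>\arg\bar\zeta$. The case $\Re\zeta=0$ is the time-dependent boundary damping recalled in~\cite{MNOR}. A porous half-space at normal incidence gives $\alpha=-i(s_1k^2+is_2k)^{1/2}$ with $s_1,s_2>0$. This is a material with $\theta=\pi/4$ and $\psi=3\pi/4$.

Unless stated otherwise, the positive constants $C$, $c$, $p$ depend only on $N$ and the material, and may change from line to line.

\section{A limit on absorption for every shape}\label{SecLimit}

For $0<r\le1$ we define the active area by
\begin{equation}\label{Active}
\cA(r)=\min_{h\in V}\ \int_{\Omega'}\Bigl(r|\nabla h|^2+\frac1r|1-h|^2\Bigr)+\int|h|^2d\sigma .
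\end{equation}
It changes by a factor of at most $2$ when $r$ does. Let $|\Gamma_r|$ be the volume of the $r$-neighborhood of $\Gamma$. Testing with $h=1$ and with $h=\min\{1,(2\operatorname{dist}(\cdot,\Gamma)/r-1)_+\}$ gives
\begin{equation}\label{ActiveBounds}
\cA(r)\le\sigma(\Gamma)\ \hbox{ for Lipschitz walls},\qquad \cA(r)\le5|\Gamma_r|/r\ \hbox{ for all walls}.
\end{equation}

If $u$ solves~\eqref{Helm}, then $\bar u$ solves the problem with the coefficient $\gamma=\bar\alpha$, which supplies energy. The next lemma shows that a correction of finite rank restores passivity. For a cube $Q$ we write $e_Q=|Q|^{-1/2}\mathbf 1_Q$.

\begin{lemma}\label{LemPassive}
Let $\Gamma$ be a wall, $1/r$ a positive integer and $\kappa\ge1$. There exist:
\begin{itemize}
\item a function $w$ with $1/3\le|w|\le C\kappa$, equal on $\{z=3\}$ to a constant of modulus at most $3/2$, such that $u\mapsto\bar wu$ is an isomorphism of $V$;
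\item finitely many disjoint cubes $Q$ and numbers $\lambda_Q\ge0$ with
$$\sum_Q\lambda_Q\le C\kappa^pr^{-n}(1+\cA(r));$$
\item a number $c_*>0$, which may depend on all the data,
\end{itemize}
such that the operator $Su=r^{-1}\bigl(\lambda_Q^{1/2}(u,e_Q)\bigr)_Q$ satisfies
\begin{equation}\label{Garding}
\Re\cB_{k,\gamma}(u,\bar wu)+\tfrac12\|Su\|^2\ge F_k(u)+\Im(k^2)\|u\|_{L_2}^2+c_*\|u\|_V^2
\end{equation}
for all $u\in V$, all $k$ in the closed first quadrant with $r|k|\le\kappa$, and all $\gamma$ with $0\le\arg\gamma\le\psi$ and $\kappa^{-1}\le r|\gamma|\le\kappa$.
\end{lemma}

\begin{proof}
We dilate space by the factor $q=1/r$. The torus now has side $q$, the top of $\Omega'$ is at height $\ell=3q$, and $|k|\le\kappa$, $\kappa^{-1}\le|\gamma|\le\kappa$. We prove the estimates for $u\in V_0$; they extend to $V$ by density.

\textbf{Step 1: two weights.} The minimizer $h$ in~\eqref{Active} satisfies $0\le h\le1$, by truncation. Put $\chi=1-h$. The Euler equation and the value of the minimum give
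\begin{equation}\label{Euler}
\int\nabla\chi\cdot\nabla v=\int(1-\chi)v\,d\sigma-\int\chi v\quad(v\in V),\qquad\int_{\Omega'}\chi=q^n\cA(r).
\end{equation}
For $z\le\ell$ define
$$\vartheta(X)=\max\Bigl\{e^{z-\ell},\ c_N\int_{\Omega'}e^{-\operatorname{dist}(X,Y)}\chi(Y)\,dY\Bigr\},\qquad c_N^{-1}=\int_{\R^N}e^{-|Y|}dY .$$
Then $0<\vartheta\le1$, $|\nabla\vartheta|\le\vartheta$, and $\vartheta=1$ on the top. Moreover $\int_Q\chi\le C\min_Q\vartheta$ for every unit cube $Q$, and $\int_{z<\ell}\vartheta\le q^n(1+\cA(r))$. We set
$$I=\int(\chi+\vartheta)|u|^2,\qquad \cE=\int(\chi+\vartheta)|\nabla u|^2+\int|u|^2d\sigma .$$

\textbf{Step 2: a weighted inequality.} We claim that for $0<\eps\le1$ there is a grid of cubes of side $\delta\ge c\eps^{2N+1}$ such that, with $\vartheta_Q=\min_Q\vartheta$,
\begin{equation}\label{Weighted}
I\le\eps\,\cE+C\eps^{-2N}\sum_Q\vartheta_Q|(u,e_Q)|^2 .
\end{equation}
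Only the finitely many cubes meeting $\Omega'$ are kept.

Let $\beta=1-\frac1{2N}$, $\varphi=\chi+\inf_{\Omega'}\vartheta$ and $U=\vartheta^{(1-\beta)/2}u$. We take $v=\varphi^{\beta-1}|U|^2$ in~\eqref{Euler} and drop the nonnegative boundary term:
$$(1-\beta)\int\varphi^{\beta-2}|\nabla\chi|^2|U|^2\le2\int\varphi^{\beta-1}|\nabla\chi||U||\nabla U|+\int\varphi^\beta|U|^2 .$$
Since $\varphi^\beta\vartheta^{1-\beta}\le\chi+\vartheta$, Young's inequality gives
\begin{equation}\label{Moser}
\int\varphi^{\beta-2}|\nabla\chi|^2|U|^2\le C\int\varphi^\beta(|\nabla U|^2+|U|^2)\le C(\cE+I).
\end{equation}
Hence $g=\varphi^\beta|U|^2$ satisfies $\int(g+|\nabla g|)+\int g\,d\sigma\le C(\cE+I)$. Summing~\eqref{Sob} over the grid of unit cubes $Q'$, we get $\sum_{Q'}\|g\|_{L_{N/n}(Q')}\le C(\cE+I)$.

Let $\Lambda\ge1$ and $Z=\{\chi>\Lambda\vartheta\}$. We have $\chi|u|^2\le(\chi/\vartheta)^{1/(2N)}g$ and
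$$\int_{Q'\cap Z}(\chi/\vartheta)^{1/2}\le\Lambda^{-1/2}\int_{Q'}\chi/\vartheta\le C\Lambda^{-1/2}.$$
H\"older's inequality on each $Q'$ yields $\int_Z\chi|u|^2\le C\Lambda^{-1/(2N)}(\cE+I)$. Therefore
$$I\le(1+\Lambda)\int\vartheta|u|^2+C\Lambda^{-1/(2N)}(\cE+I).$$
On a cube of side $\delta\le1$ the weight $\vartheta$ varies by a bounded factor. So~\eqref{Poinc} gives
$$\int\vartheta|u|^2\le C\sum_Q\vartheta_Q|(u,e_Q)|^2+C\delta(\cE+I).$$
We obtain~\eqref{Weighted} by taking $\Lambda$ a large multiple of $\eps^{-2N}$, and $1/\delta$ an integer comparable to a large multiple of $\Lambda/\eps$.

\textbf{Step 3: the multiplier.} We first cut $\chi$ off near the top. Multiply it by a fixed smooth function of $z-\ell$, with values in $[0,1]$, equal to $1$ for $z\le\ell-2$ and to $0$ for $z\ge\ell-1$. Call the result $\chi_*$. The transition layer is at distance at least $1$ from $\del\Omega'$, so $|\nabla\chi|\le C$ there by interior estimates. Also $\vartheta\ge e^{-2}$ for $z\ge\ell-2$. It follows that $\chi\le\chi_*+C\vartheta$, and that
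\begin{equation}\label{Euler2}
\int\nabla\chi_*\cdot\nabla v\ge\int(1-\chi_*)v\,d\sigma-C\int(\chi+\vartheta)v\qquad(0\le v\in V_0).
\end{equation}
With $T\ge2$ to be chosen, put
$$y=\log(1+T\chi_*),\qquad y'=Te^{-y},\qquad W=y+i\bigl(1-\tfrac23y^{3/2}\bigr).$$
Then $y\ge\chi_*$ and $|W-i|\le2T\chi_*$. We also have $\nabla W=(1-i\sqrt y)\,y'\nabla\chi_*$ and $\nabla y'=-y'^2\nabla\chi_*$. Consequently
\begin{align*}
\Re\int\bigl(W|\nabla u|^2+\bar u\nabla u\cdot\nabla W\bigr)
&\ge\int y|\nabla u|^2+\frac12\int\nabla\chi_*\cdot\nabla(y'|u|^2)\\
&\qquad+\frac12\int y'^2|\nabla\chi_*|^2|u|^2-\int\sqrt y\,y'|\nabla\chi_*||u||\nabla u|\\
&\ge\frac12\int\chi_*|\nabla u|^2+\frac12\int(1-\chi_*)y'|u|^2d\sigma-CTI,
\end{align*}
by Young's inequality and~\eqref{Euler2}.

Next we show that for $T=C_1\kappa$, with $C_1$ large,
\begin{equation}\label{Bdry}
\tfrac12(1-\chi_*)y'+\Re(W\gamma)\ge\kappa^{-1}.
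\end{equation}
We have $\Re(W\gamma)=y\Re\gamma+(\frac23y^{3/2}-1)\Im\gamma$. Since $0\le\arg\gamma\le\psi<\pi$, there is $y_0=y_0(\psi)$ such that $\Re(W\gamma)\ge|\gamma|$ for $y\ge y_0$. This proves~\eqref{Bdry} for such $y$. If $y\le y_0$ and $T\ge2e^{y_0}$, then $\chi_*\le1/2$. The first term is then at least $Te^{-y_0}/4$, while $|W\gamma|\le C\kappa$. So~\eqref{Bdry} holds in this case too. For the volume term we have
$$\Re(-k^2W)\ge\Im(k^2)-2T\kappa^2\chi .$$

Finally let $w=W+t\vartheta$ with $t=1/(2\kappa^2)$. The contribution of $t\vartheta$ to the volume and wall integrals in $\Re\cB_{k,\gamma}(u,\bar wu)$ is at least
$$\frac t2\int\vartheta|\nabla u|^2-I-\frac1{2\kappa}\int|u|^2d\sigma .$$
On the top $w=i+t$, so the Fourier sum contributes $\sum_j(\Re k_j+t\Im k_j)|u_j|^2\ge F_k(u)$. Adding all terms, we find
$$\Re\cB_{k,\gamma}(u,\bar wu)\ge F_k(u)+\Im(k^2)\|u\|_{L_2}^2+c\kappa^{-2}\cE-C\kappa^3I .$$
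We use~\eqref{Weighted}, with $\eps$ a small multiple of $\kappa^{-5}$, to bound $(C\kappa^3+1)I$. With $\lambda_Q=C\kappa^{10N+3}\vartheta_Q$ this leaves the remainder $\frac c2\kappa^{-2}\cE+I$. The remainder dominates $c_*\|u\|_V^2$ because $\inf_{\Omega'}\vartheta>0$, and~\eqref{Garding} follows. The bound on $\sum\lambda_Q$ follows from $\sum_Q\vartheta_Q\le\delta^{-N}\int\vartheta$.

If $y\le1$ then $\Im w\ge1/3$, and otherwise $\Re w\ge1$. The gradients of $w$ and $1/w$ are bounded by a multiple of $1+|\nabla\chi|$. By~\eqref{Moser}, the map $u\mapsto u\nabla\chi$ is bounded from $V$ to $L_2$. Hence multiplication by $\bar w$ is an isomorphism of $V$.
\end{proof}

\begin{theorem}\label{ThLimit}
Fix a material. There are $C$ and $p$ such that the following holds for every wall.
\begin{enumerate}
\item If the material is reactive and $\omega\ge2$, then
$$\frac1\omega\int_\omega^{2\omega}\frac1{M(k)}\log\frac1{\det R(k)^*R(k)}\,dk\le C\bigl(1+\cA(1/\omega)\bigr),$$
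and consequently $\bar\rho(\omega)\ge\exp\bigl(-C(1+\cA(1/\omega))\bigr)$.
\item For any material, if $A\ge1$, $\omega\ge CA^{1/n}$ and $\cA(r)\le A$ for $1/\omega\le r\le1$, then $\bar\rho(\omega)\ge\exp(-CA^p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K\ge1$ and $\omega\ge2K$. We will take $K=1$ for point~1 and $K$ large for point~2. Put
$$\cD=\{k:\ \omega/(2K)<|k|<4\omega,\ 0<\arg k<\theta\}.$$
We apply Lemma~\ref{LemPassive} with $r=1/\lceil\omega\rceil$ and $\kappa=CK$. Then~\eqref{Garding} holds with $\gamma=\gamma(k)$ for all $k\in\overline{\cD}$. Let $D$ be the number of cubes, so that $S:L_2(\Omega')\to\C^D$.

\textbf{Step 1: a holomorphic contraction.} Define $P(k):V\to V^*$ by $\langle P(k)u,v\rangle=\cB_{k,\gamma(k)}(u,\bar wv)$. By~\eqref{Garding} and the Lax--Milgram lemma, $P(k)+S^*S$ is invertible. The matrix
$$\Theta(k)=1-S(P(k)+S^*S)^{-1}S^*$$
is holomorphic in $\cD$ and continuous on $\overline{\cD}$. For $\bff\in\C^D$ let $u=(P+S^*S)^{-1}S^*\bff$. Then
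\begin{equation}\label{ThetaId}
\Theta\bff=\bff-Su,\qquad Pu=S^*\Theta\bff .
\end{equation}
Estimate~\eqref{Garding} gives $\Re\langle\bff,Su\rangle\ge\frac12\|Su\|^2$, and therefore $\|\Theta\|\le1$.

We list singular values in increasing order. For an integer $J\ge0$ let
$$\Phi(k)=\sum_{J<j\le D}\log s_j(\Theta(k)).$$
If $J<D$, this is the logarithm of the norm of the exterior power $\bigwedge^{D-J}\Theta(k)$. Otherwise it is zero. In both cases $\Phi\le0$, and $\Phi$ is subharmonic in $\cD$ and upper semicontinuous on $\overline{\cD}$.

\textbf{Step 2: comparison with $R$.} Let $k\in[\omega,2\omega]$ and let $u$ solve~\eqref{Weak}, with $b=Ra$. Conjugation exchanges incoming and outgoing waves:
$$\cB_{k,\gamma(k)}(\bar u,v)=-2i\sum_{|\xi_j|<k}k_j^{1/2}\,\overline{b_{-j}}\,\overline{v_j},\qquad F_k(\bar u)=\|a+b\|^2 .$$
Thus $|\langle P\bar u,v\rangle|\le3\|b\|F_k(v)^{1/2}$. Put $\bff=S\bar u$ and $u_1=(P+S^*S)^{-1}P\bar u$, so that $\Theta\bff=Su_1$. Applying~\eqref{Garding} to $u_1$ and to $\bar u$ gives
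$$F_k(u_1)+\tfrac12\|Su_1\|^2\le3\|b\|F_k(u_1)^{1/2},\qquad \|a+b\|^2\le3\|b\|\|a+b\|+\tfrac12\|\bff\|^2 .$$
The first inequality implies $\|\Theta\bff\|\le3\|b\|$. If $\|b\|\le\|a\|/10$, the second implies $\|\bff\|\ge\|a\|$.

The map $a\mapsto\bff$ is antilinear. By the min-max principle, $s_j(R)\le1/10$ therefore implies $j\le D$ and $s_j(\Theta)\le3s_j(R)$. For the other indices $\log(1/s_j(R))\le\log10$. Hence
\begin{equation}\label{Compare}
\sum_{J<j\le M(k)}\log\frac1{s_j(R(k))}\le M(k)\log10-\Phi(k).
\end{equation}

\textbf{Step 3: one complex frequency.} Let $k_0=(\omega/K)e^{i\theta_0}$ with $0<\theta_0<\theta$. We find a subspace $V_J\subset V$ of codimension at most $J$ such that
\begin{equation}\label{Resolv}
u\in V_J,\quad \cB_{k_0,\gamma(k_0)}(u,\cdot)=(f,\cdot)\quad\Longrightarrow\quad\|u\|_{L_2}\le C|k_0|^{-2}\|f\|_{L_2}.
\end{equation}

For point~1, choose $\theta_0>\psi/2$. The arguments of the four terms of $\cB_{k_0,\gamma(k_0)}(u,u)$ lie in $[2\theta_0-\pi,\psi]$, an interval of length less than $\pi$. So $|\cB_{k_0,\gamma(k_0)}(u,u)|\ge c|k_0|^2\|u\|_{L_2}^2$, and~\eqref{Resolv} holds with $J=0$.

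For point~2, choose $\theta_0=\theta/2$ and assume $K\ge2$. We apply Lemma~\ref{LemPassive} a second time, at the scale $r_0=1/\lceil\omega/K\rceil\in[1/\omega,1]$ and with $\kappa$ depending only on $c_0$. Denote the resulting objects by $w^0$, $\lambda_Q^0$, $S^0$. Let $V_J$ be defined by the conditions $(u,e_Q)=0$ for all cubes with $\lambda_Q^0>r_0^2\Im(k_0^2)$. Since $r_0^2\Im(k_0^2)\ge c$, the number of these cubes is
$$J\le CA(\omega/K)^n .$$
On $V_J$ we have $\|S^0u\|^2\le\Im(k_0^2)\|u\|_{L_2}^2$. Then~\eqref{Garding} gives
$$\Re\cB_{k_0,\gamma(k_0)}(u,\overline{w^0}u)\ge\tfrac12\Im(k_0^2)\|u\|_{L_2}^2,$$
and~\eqref{Resolv} follows. We fix $K$ as a large multiple of $A^{1/n}$, so that $J\le M(\omega)/2$.

In both cases the map $f\mapsto u$ in~\eqref{Resolv} extends to an operator $G$ on $L_2(\Omega')$ with $\|G\|\le C|k_0|^{-2}$. The vectors $\bff$ for which the function $u$ in~\eqref{ThetaId} belongs to $V_J$ form a subspace of codimension at most $J$. On this subspace $u=Gw^{-1}S^*\Theta(k_0)\bff$, so that
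$$\bff=(1+SGw^{-1}S^*)\,\Theta(k_0)\bff .$$
If $J<D$, we apply this identity to the exterior product of $D-J$ orthonormal vectors of the subspace. Every exterior power of a matrix $1+Y$ has norm at most $e^{\|Y\|_1}$, where $\|\cdot\|_1$ is the trace norm. We obtain
\begin{equation}\label{AtK0}
-\Phi(k_0)\le\|SGw^{-1}S^*\|_1\le3\|G\|\,r^{-2}\sum_Q\lambda_Q\le CK^p\omega^n\bigl(1+\cA(1/\omega)\bigr).
\end{equation}
This is trivially true if $J\ge D$.

\textbf{Step 4: return to the real axis.} In the variable $\log k$, the domain $\cD$ is a rectangle of height $\theta$ and length $\log(8K)$. Its harmonic measure seen from $\omega e^{i\theta_0}$ has density at least $c/\omega$ on $[\omega,2\omega]$. By Harnack's inequality along the ray $\arg k=\theta_0$, the density seen from $k_0$ is at least $cK^{-p}/\omega$. Since $\Phi$ is subharmonic and nonpositive,
$$\frac1\omega\int_\omega^{2\omega}(-\Phi)\,dk\le CK^p\,(-\Phi(k_0)).$$
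Together with~\eqref{Compare}, \eqref{AtK0} and $M(k)\ge c\omega^n$, this gives
$$\frac1\omega\int_\omega^{2\omega}\frac1{M(k)}\sum_{J<j\le M(k)}\log\frac1{s_j(R(k))}\,dk\le CK^p\bigl(1+\cA(1/\omega)\bigr).$$
For $K=1$ and $J=0$ this is the determinant bound. In both cases $J\le M(k)/2$, so $\rho(k)$ is at least half of the geometric mean of the numbers $s_j(R)^2$, $j>J$. Jensen's inequality in $k$ gives the two bounds on $\bar\rho$.
\end{proof}

\begin{remark}
For a reactive material,~\eqref{ActiveBounds} gives $\log(1/\bar\rho(\omega))\le C\omega|\Gamma_{1/\omega}|$. A wall of upper Minkowski dimension $d$ therefore has attenuation $O(\omega^{d-n+\eps})$ for every $\eps>0$. The crude estimate $|\Gamma_r|\le H+2r$ gives $C(1+\omega H)$, a thickness bound of Rozanov type. The proof is unchanged if $\sigma$ is multiplied by a bounded density that is at least $1$. So the theorem also applies to the relaxed boundary measures $\mu^*$ of~\cite{MNOR}.
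\end{remark}

\section{Shape design problem}\label{SecDesign}

For $A\ge1$ and $H>0$, let $U_{ad}(A,H)$ be the class of Lipschitz walls of area at most $A$ and depth at most $H$. We impose no bound on the Lipschitz constant.

We also consider \emph{combs}. Let $d_l$ be a decreasing sequence of negative powers of $2$, and let $h_l\le H$ decrease to $0$, with
\begin{equation}\label{Comb}
h_l/d_l\to\infty,\qquad\sum_lh_l^3/d_l<\infty .
\end{equation}
The comb is the union of the plane $\{z=-H\}$ and the plates $\{x_1\in d_l\Z,\ 0\le z+H\le h_l\}$, $l\ge1$. Its set $E$ consists of the plane and the upper edges of the plates.

Let $\mathbb B$ be the open unit ball of $\R^n$. To $(x_0,\eta)\in\T\times\mathbb B$ we attach the billiard ray that starts at $(x_0,3)$ with direction $(\eta,-\sqrt{1-|\eta|^2})$. We call the ray \emph{$(L,c)$-trapped} if it has an initial part with two properties. It consists of finitely many transversal reflections, at regular points around which $\Gamma$ is flat. At least $L$ of these reflections have cosine of incidence at least $c$. By~\eqref{Flat} and Definition~\ref{DefMat},
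$$\tau(c):=\sup\{|\rr(c')|^2:\ c\le c'\le1,\ k\ge1\}<1\qquad(0<c\le1).$$
The following lemma is proved in Appendix~\ref{AppB}.

\begin{lemma}\label{LemRay}
Let $\Gamma$ be a Lipschitz wall or a comb. Let $\rho_\infty(x_0,\eta)$ be the infimum of $1$ and of the numbers $\tau(c)^L/(1-\tau(c))$ over all $(L,c)$ for which the ray is $(L,c)$-trapped. Then
$$\limsup_{k\to\infty}\rho(k)\le\frac1{|\mathbb B|}\int_{\T\times\mathbb B}\rho_\infty\,dx_0\,d\eta .$$
\end{lemma}

Rays that are nearly horizontal can leave an array of wedges after few reflections. Rays that are nearly vertical lose little energy between parallel plates. We therefore put plates on top of wedges.

\begin{theorem}\label{ThLaw}
For every $A\ge1$ and $H>0$ there is a polyhedral graph in $U_{ad}(A,H)$, independent of the material, for which every material satisfies
$$\limsup_{k\to\infty}\rho(k)\le Ce^{-cA}.$$
Consequently, for a reactive material and all sufficiently large $\omega$,
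\begin{equation}\label{Law}
e^{-CA}\le\inf_{\Gamma\in U_{ad}(A,H)}\bar\rho(\omega)\le Ce^{-cA}.
\end{equation}
The constants do not depend on $A$ or $H$, and the lower bound holds for all $\omega\ge2$.
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{ThLimit} and~\eqref{ActiveBounds}. For the upper bound we may assume that $H\le1$. We may also assume that $A$ exceeds a large constant depending on $n$, since otherwise the flat wall suffices.

Let $m=\lfloor(A-1)/(2nH)\rfloor$, so that $mH\ge A/(4n)$. Put $d=1/m$ and $t_i=\operatorname{dist}(x_i,d\Z)$. For $\eps>0$ let $\Gamma^\eps$ be the graph
$$z=-\min\Bigl\{\frac H2+\frac Hd\,t_1,\ \frac{t_1}\eps,\dots,\frac{t_n}\eps\Bigr\}.$$
In each cell of the grid $d\Z^n$ this is a convex function with values in $[-H,0]$. Its variation along a coordinate direction is thus at most $2H$ per cell. Hence the area is at most $1+2nmH\le A$.

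As $\eps\to0$, each cell becomes a vertical channel of depth $H/2$, closed by a groove of half-angle $\beta=\arctan(d/H)\le1/(mH)$. We follow a ray in this limit cell. We discard the null set of rays that meet an edge. Put $c_1=1/(2\sqrt n)$.

Suppose first that $|\eta|\ge1/2$. Then $|\eta_i|\ge c_1$ for some $i$. While it descends the channel, the ray makes at least $c_1mH/2-1$ reflections on the sides normal to $x_i$. Each has cosine of incidence $|\eta_i|$.

Suppose now that $|\eta|<1/2$, and project the ray on the $(x_1,z)$-plane. Reflections on the sides normal to $x_2,\dots,x_n$ do not affect the projection. It enters the groove with speed at least $\sqrt3/2$, at an angle at most $\pi/6$ from the vertical. Its first glancing angle with a face of the groove is at most $\pi/6+\beta$. As long as the glancing angle is below $\pi/2-\beta$, the reflected ray still descends, and it meets the opposite face at a glancing angle larger by $2\beta$. Therefore at least $\pi/(8\beta)-2$ reflections have glancing angle in $[\pi/4,\pi/2)$. Their cosine of incidence is at least $\sqrt6/4>c_1$.

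In both cases the ray is $(L,c_1)$-trapped with $L=\lceil c_2A\rceil$, where $c_2>0$ depends only on $n$. A finite sequence of transversal reflections at interior points of faces persists under a small motion of the faces. So almost every ray is $(L,c_1/2)$-trapped by $\Gamma^\eps$ for all small enough $\eps$. We fix $\eps$ so that the rays that are not have normalized measure at most $e^{-A}$. Lemma~\ref{LemRay} gives
$$\limsup_{k\to\infty}\rho(k)\le e^{-A}+\frac{\tau(c_1/2)^L}{1-\tau(c_1/2)}\le Ce^{-cA}.\qedhere$$
\end{proof}

We now turn to an unbounded range of frequencies.

\begin{theorem}\label{ThBlack}
\begin{enumerate}
\item Suppose that $\liminf_{\omega\to\infty}\bar\rho(\omega)=0$ for some material. Then the wall is not Lipschitz, and $\limsup_{r\to0}|\Gamma_r|/r=\infty$.
\item For every comb and every material, $\lim_{k\to\infty}\rho(k)=0$.
\item Let $H>0$ and let $\mathsf g(r)\to\infty$ as $r\to0$. There is a comb of depth $H$ with $|\Gamma_r|/r\le\mathsf g(r)$ for all small $r$.
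\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Point 1.} If either conclusion fails, then $\cA$ is bounded on $(0,1]$ by~\eqref{ActiveBounds}. Point~2 of Theorem~\ref{ThLimit} then gives $\liminf\bar\rho>0$.

\textbf{Point 2.} Almost every ray has $\eta_1\ne0$ and avoids the edges of the plates. A reflection only reverses the first component of its direction, so the ray keeps descending. In the layer $0<z+H<h_l$ it travels a distance at least $|\eta_1|h_l$ in the $x_1$-direction, between plates at most $d_l$ apart. It thus makes at least $|\eta_1|h_l/d_l-1$ reflections, each with cosine of incidence $|\eta_1|$. By~\eqref{Comb} it is $(L,|\eta_1|)$-trapped for every $L$. Hence $\rho_\infty=0$ almost everywhere, and Lemma~\ref{LemRay} applies.

\textbf{Point 3.} Take $d_1\le H$, $d_{l+1}\le d_l/4$ and $h_l=l\,d_l$, so that~\eqref{Comb} holds. If $d_{L+1}<r\le d_L$, then
$$|\Gamma_r|\le\sum_{l\le L}\frac{2r(h_l+2r)}{d_l}+h_{L+1}+2r\le C(L+1)^2r .$$
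It remains to choose each $d_L$ so small that $\mathsf g(r)\ge C(L+1)^2$ for $r\le d_L$.
\end{proof}

\begin{remark}
The choice $d_l=2^{-l}$, $h_l=Hd_l^s$ with $1/3<s<1$ gives a self-affine comb of Minkowski dimension $N-s>n$. Point~3 gives combs of dimension exactly $n$. So infinite upper content is necessary for vanishing reflection, while a dimension larger than $n$ is not.
\end{remark}

\begin{remark}
The rigid side walls of~\cite{MNOR} are included by symmetry. If $\Gamma$ is even in each $x_i$, the restriction of $R$ to even modes is the reflection matrix of the duct $(0,1/2)^n$ with Neumann sides. These modes form a fraction at least $2^{-n}$ of all modes, and the walls we constructed are even. The three theorems therefore hold for this duct with other constants. In point~2 of Theorem~\ref{ThLimit}, one takes $J$ at most half the number of even modes.
\end{remark}

\section{Conclusion}
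The gain from an irregular shape is limited by the active area at the wavelength, whatever the finer structure of the wall. For reactive materials, the optimal high-frequency reflection decays exponentially with the available area. For all materials considered, a wall can be perfectly absorbing in the high-frequency limit, but only if its upper Minkowski content is infinite.

We have not determined the best constant in the exponent of~\eqref{Law}, nor the frequency above which the upper bound holds. For materials that are not reactive, we do not know whether one can take $p=1$ in Theorem~\ref{ThLimit}.

\appendix
\section{Two inequalities on cubes}\label{AppA}

Let $g\in W^{1,1}(\Omega')$ vanish near $E$. Cover the rest of $\Gamma$ by finitely many Lipschitz charts and use a partition of unity. The zero extension theorem for Lipschitz domains~\cite[Chapter~3]{AFP}, applied on each side, shows that the zero extension of $g$ has bounded variation in $\{z<3\}$, with
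$$|Dg|\le|\nabla g|\,dX+|g|\,d\sigma .$$
Let $Q\subset\{z<3\}$ be an open cube of side $\delta$. The Sobolev inequality for functions of bounded variation gives
\begin{equation}\label{Sob}
\|g\|_{L_{N/n}(Q)}\le C\Bigl(\frac1\delta\int_Q|g|+\int_Q|\nabla g|+\int_Q|g|\,d\sigma\Bigr).
\end{equation}
For $u\in V_0$ take $g=u|u|$, and write its mean over $Q$ as $s|s|$ with $s\in\C$. We have $|u-s|^2\le2\bigl|u|u|-s|s|\bigr|$, and the Poincar\'e inequality gives $\int_Q\bigl|g-s|s|\bigr|\le C\delta|Dg|(Q)$. The mean of $u$ is its best constant approximation in $L_2(Q)$. Therefore
\begin{equation}\label{Poinc}
\int_Q|u|^2\le|(u,e_Q)|^2+C\delta\Bigl(\int_Q|u||\nabla u|+\int_Q|u|^2d\sigma\Bigr),
\end{equation}
and this extends to $V$. Both inequalities are invariant under dilation, and their constants depend only on $N$.

\section{Reflection of wave packets}\label{AppB}

We prove Lemma~\ref{LemRay} by a beam construction in the spirit of~\cite{Ral}. Here constants may depend on the wall and on the ray. We write $\cB=\cB_{k,\alpha(k)}$. If $\Gamma$ is Lipschitz, we enlarge $H$ so that $\Gamma\subset\{z>-H\}$.

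\textbf{Step 1: power radiated by sources.} If $v\in V$ solves $\cB(v,\phi)=\int g\bar\phi\,d\sigma$ for all $\phi\in V$, the imaginary part of this identity with $\phi=v$ gives
\begin{equation}\label{SrcB}
F_k(v)\le\frac{\|g\|^2_{L_2(\sigma)}}{4|\Im\alpha|}.
\end{equation}
If instead $\cB(v,\cdot)=(f,\cdot)$, with $f$ supported in a fixed compact subset of $\{z>-H\}$, we claim that
\begin{equation}\label{SrcV}
F_k(v)\le Ck^p\|f\|^2_{L_2}.
\end{equation}
Let $v_0$ be the outgoing solution of $-(\Delta+k^2)v_0=f$ in $\T\times(-H,\infty)$ that vanishes at $z=-H$. The Green function of its $j$-th mode is
$$k_j^{-1}\sin\bigl(k_j(z_<+H)\bigr)\,e^{ik_j(z_>+H)},$$
where $z_<$ and $z_>$ are the smaller and the larger argument. Its modulus is at most $z_<+H$, for all $j$ and $k$. Hence $F_k(v_0)=|\Im(f,v_0)|\le C\|f\|^2$, and elliptic regularity gives $\|v_0\|_{H^2(\{-H<z<3\})}\le Ck^2\|f\|$.

For a Lipschitz wall, the trace theorem now bounds $v_0$ and $\del_\nu v_0$ in $L_2(\sigma)$ by $Ck^p\|f\|$. For a comb it does so above any level $z>-H$. Near the bottom $f=0$, and odd reflection with interior estimates gives
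$$|v_0|+|\del_{x_1}v_0|\le Ck^p\|f\|\,(z+H).$$
Since $\int(z+H)^2d\sigma<\infty$ by~\eqref{Comb}, the same bound in $L_2(\sigma)$ follows. Moreover $v_0\in V$: we cut it off near the bottom, truncate it, and cut it off near the finitely many remaining edges, which have zero capacity. In both cases $v-v_0$ is produced by the boundary source $-(\del_\nu+\alpha)v_0$. So~\eqref{SrcV} follows from~\eqref{SrcB}.

\textbf{Step 2: decomposition into packets.} Fix a real function $\phi_0\in C_c^\infty(\R^n)$ of unit $L_2$ norm. For $(x_0,\eta)\in\T\times\R^n$ put
$$\mathsf a(\xi)=(2\pi)^{n/2}k^{-n/4}\phi_0\Bigl(\frac{\xi-k\eta}{\sqrt k}\Bigr)e^{-i\xi\cdot x_0},\qquad a_j=\mathsf a(\xi_j)\quad(|\xi_j|<k).$$
Then $\|a\|\le C$, and $\|a\|\to1$ as $k\to\infty$ if $|\eta|<1$. Also $a=0$ if $|\eta|>1+Ck^{-1/2}$, and
$$\int a_j\overline{a_l}\,dx_0\,d\eta=(2\pi/k)^n\delta_{jl}.$$
Since $M(k)\sim|\mathbb B|(k/2\pi)^n$, it follows that
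$$\rho(k)=\frac{1+o(1)}{|\mathbb B|}\int\|R(k)a\|^2dx_0\,d\eta .$$
By Fatou's lemma it suffices to prove that $\limsup\|R(k)a\|^2\le\tau(c)^L/(1-\tau(c))$ for each $(L,c)$-trapped ray.

\textbf{Step 3: following one ray.} We work in the covering space $\R^N$. Follow the ray up to the $L$-th reflection with cosine of incidence at least $c$, and let this be reflection number $J$. Let $\Pi_1,\dots,\Pi_J$ be the hyperplanes of the faces met, and $c_1,\dots,c_J$ the cosines of incidence. By Poisson summation, the incoming wave $u^{\rm in}$ with amplitudes $a$ is the periodization of
$$\Psi_0(x,z)=(2\pi)^{-n}\int\mathsf a(\xi)\,(k^2-|\xi|^2)^{-1/4}e^{i\xi\cdot x-i(z-3)\sqrt{k^2-|\xi|^2}}\,d\xi .$$
For $1\le l<J$, define $\Psi_l$ by reflecting each plane wave of $\Psi_{l-1}$ in $\Pi_l$, with its own factor~\eqref{Flat}. Each $\Psi_l$ solves the Helmholtz equation in $\R^N$, and
$$(\del_\nu+\alpha)(\Psi_{l-1}+\Psi_l)=0\qquad\hbox{on }\Pi_l .$$

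The directions present in $\Psi_l$ are within $O(k^{-1/2})$ of that of the $l$-th segment of the ray. The factors $\rr$ are smooth functions of the direction, uniformly in $k$. Away from the line carrying the segment the phase has no stationary point, and each integration by parts in $\xi$ gains $k^{-1/2}$. So $\Psi_l=O(k^{-\infty})$, with all derivatives, on compact sets disjoint from that line. For $\Psi_0$ and $1\le z\le3$ this estimate also has rapid decay in $x$. Plancherel's formula on $\Pi_J$ gives
\begin{equation}\label{Last}
\|(\del_\nu+\alpha)\Psi_{J-1}\|^2_{L_2(\Pi_J)}=\frac{|ikc_J+\alpha|^2}{kc_J}\prod_{l<J}|\rr(c_l)|^2+o(k).
\end{equation}

Around each segment take a thin cylinder of fixed radius, cut at its ends by the corresponding hyperplanes. For the first segment the upper end is $\{z=3\}$. If the radius is small, these tubes lie in $\Omega$, stay away from $E$, and touch $\Gamma$ only at their flat ends. We restrict $\Psi_l$ to its tube and multiply it by a smooth cutoff equal to $1$ near the axis. We then sum over $0\le l<J$ and periodize. In the layer $1\le z\le2$, which only the first tube meets, we interpolate smoothly between this sum and $u^{\rm in}$.

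The resulting function $U\in V_0$ equals $u^{\rm in}$ for $z\ge2$. If $u$ is the solution of~\eqref{Weak}, then $F_k(u-U)=\|R(k)a\|^2$, and
$$\cB(u-U,\phi)=(f,\phi)+\int g\bar\phi\,d\sigma\qquad(\phi\in V).$$
Here $f=O(k^{-\infty})$ is supported in a fixed compact subset of $\{z>-H\}$. Up to $O(k^{-\infty})$, the source $g$ is the restriction of $-(\del_\nu+\alpha)\Psi_{J-1}$ to the end of the last tube. By~\eqref{SrcB}, \eqref{SrcV}, \eqref{Last} and~\eqref{Flat},
$$\|R(k)a\|^2\le\frac{\prod_{l\le J}|\rr(c_l)|^2}{1-|\rr(c_J)|^2}+o(1)\le\frac{\tau(c)^L}{1-\tau(c)}+o(1).$$
This proves Lemma~\ref{LemRay}.\qed

\end{document}
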